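\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\newtheorem{Ex}[Thm]{\indent Example}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\BQ}_\ell}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Absence of weights in the boundary,\\ in arbitrary characteristic}
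\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A Chow motive has a canonical intermediate extension if its boundary avoids weights $0$ and $1$. Wildeshaus gave an $\ell$-adic criterion for this in characteristic zero. We prove a necessary and sufficient criterion in every characteristic, including mixed characteristic. The motive may occupy several perverse degrees, and the assumption of Abelian type is imposed point by point, and only in the weights near those being tested. Over a field, we show that one half of the criterion implies the other, with no assumption of self-duality. At points with finite residue field, we obtain rigid intermediate extensions even when weights $0$ and $1$ occur.

\medskip\noindent
Keywords: weight structures, Chow motives, motives of Abelian type, motivic intermediate extension, mixed characteristic.
\end{abstract}

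\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020) numbers: 14F42 (14C15, 14C25, 14F20, 14G17).}

\tableofcontents

\section{Introduction}

This article concerns the criterion on absence of weights proved by Wildeshaus in \cite{W3}. We extend it to positive and mixed characteristic, and we remove or weaken its other hypotheses.

Let $j:U\hookrightarrow X$ be an open immersion, $i:Z\hookrightarrow X$ its complement, and $M_U$ a Chow motive over $U$. The \emph{boundary} of $M_U$ is the motive
\[
\partial M_U:=i^*j_*M_U
\]
over $Z$. If it is without weights $0$ and $1$, then $M_U$ extends functorially to a Chow motive $j_{!*}M_U$ over $X$ \cite[Thm.~2.2]{W3}. For proper $X$, the direct image of this extension is the intersection motive. The criterion \cite[Thm.~4.4]{W3} decides whether the weights are absent, using the stalks and costalks of the intermediate extension of the $\ell$-adic realization $R(M_U)$. It has three hypotheses.
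\begin{enumerate}
\item[(1)] The generic points of the strata of $Z$ lie over a generic point of the base, of characteristic zero.
\item[(2)] The complex $R(M_U)$ lives in a single perverse degree.
\item[(3)] The boundary is of Abelian type, relative to the stratification.
\end{enumerate}
If moreover $R(M_U)$ is self-dual, then the stalks alone suffice \cite[Cor.~4.6]{W3}. Hypothesis~(1) excludes all varieties of positive characteristic. It also excludes the extension of a motive across a prime of bad reduction.

Our main result, Theorem~\ref{main}, needs neither (1) nor (2). Hypothesis~(3) is replaced by a weaker condition, which we call \emph{Abelian type to depth $d$}. It is imposed on each point of $Z$ separately, and concerns only $d+1$ consecutive weights of the stalk and of the costalk. For example, suppose that $M_U$ comes from a proper morphism with regular source, whose fibres over $Z$ are simple normal crossing varieties. Then it is enough that the intersections of at most $d+1$ components of each fibre have motives of Abelian type. Depth $0$ suffices to construct $j_{!*}M_U$ up to isomorphism, and depth $1$ suffices to decide about weights $0$ and $1$.

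The criterion reads as follows. Realize any Chow motive extending $M_U$, and discard the direct factors supported on $Z$. The remaining complex $K_0$ does not depend on the choices, and for $1-d\le\alpha\le0$ and $1\le\beta\le d$,
\[
\partial M_U\text{ is without weights }\alpha,\ldots,\beta
\quad\Longleftrightarrow\quad
\begin{cases}
i^*K_0\text{ is of weights}\le\alpha-1,\\
i^!K_0\text{ is of weights}\ge\beta.
\end{cases}
\]

Over a field, $K_0$ is built from the intermediate extensions of the perverse cohomology sheaves of $R(M_U)$. We show that in this case the boundary avoids weights $1-\beta,\ldots,0$ if and only if it avoids weights $1,\ldots,\beta$ (Theorem~\ref{field}). Thus the stalks always suffice, whether or not $R(M_U)$ is self-dual.

Over $\BZ[1/\ell]$, the decomposition theorem is not available, and we cannot identify $K_0$ in this way. Nevertheless, the conditions of \cite[Thm.~4.4]{W3} on the $\ell$-adic intermediate extensions remain sufficient for absence of weights. Under hypothesis~(2), we also obtain a necessary and sufficient condition involving nothing but $R(M_U)$ (Theorem~\ref{arith}). Neither statement assumes the weight-monodromy conjecture.

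In Section~\ref{S5}, we enlarge the category of Chow motives on which \cite[Thm.~2.2]{W3} makes $j_{!*}$ a functor, by allowing weights $0$ and $1$ at points with finite residue field. Section~\ref{S6} contains examples. In particular, motives cut out of Abelian schemes over open parts of rings of integers, or of curves over finite fields, extend functorially across the bad places in each fixed degree (Theorem~\ref{dedekind}).

We now describe what is taken from earlier work. The construction of $j_{!*}$ from nilpotence and semi-simplicity is due to Wildeshaus \cite{W1}, as is the detection of weights by realizations \cite{W2}. Sections~\ref{S2} and \ref{S3} give pointwise and truncated forms of these ideas. They require the equality of numerical and homological equivalence on Abelian varieties. In characteristic zero, this is Lieberman's theorem. In positive characteristic, Milne \cite{M} deduced it from the Hodge conjecture for CM Abelian varieties, which is proved in the recent preprint \cite{O}. (For what was known before over finite fields, see \cite{A}.) This input is the main reason why equal characteristic $p$ is now accessible. It enters only through Theorem~\ref{input}, and only at points of $Z$ of positive characteristic. Detecting direct factors by the map from costalk to stalk is the method of intersection forms of de Cataldo and Migliorini \cite{dCM}. The complex $K_0$ is an arithmetic analogue of the \emph{geometric extension} of McNamara and Hone--Williamson \cite{HW}. A different approach to rigidification is due to Vaish \cite{V}.

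Two things are not achieved. We do not remove the assumption of Abelian type altogether; doing so would prove that a Chow motive without cohomology is zero. And in mixed characteristic, we prove \emph{necessity} of the conditions on the $\ell$-adic intermediate extension only under hypothesis~(2), and when that extension is pure. See Remark~\ref{limits}.

\medskip
\textbf{Conventions}: As in \cite{W3}, the base $\BB$ is of finite type over an excellent scheme of dimension at most two, and $X$ is separated and of finite type over $\BB$. The prime $\ell$ is invertible on $\BB$. Coefficients lie in a field $F$, equipped with an embedding $\iota:F\hookrightarrow\Ql$. We write $DM(Y)$ for the category of constructible Beilinson motives over $Y$ with coefficients in $F$ \cite{CD1}. It carries a bounded weight structure $w$ \cite{H,B2}, whose heart $CHM(Y)$ is the category of Chow motives. An object is \emph{without weights $\alpha,\ldots,\beta$} if it is the middle term of an exact triangle whose first term is of weights $\le\alpha-1$ and whose third term is of weights $\ge\beta+1$. The \emph{fibre} of a morphism is its cone shifted by $[-1]$. The realization
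\[
R:DM(Y)\longto D^b_c(Y,\Ql)
\]
is that of \cite[Thm.~7.2.24]{CD2}, with scalars extended by $\iota$. It commutes with the six operations. Perverse cohomology is denoted by $\pH^n$; over $\BZ[1/\ell]$, we use the middle perversity, see \cite{G}.

Let $z$ be a point of $Y$, not necessarily closed, and $t$ the immersion of its closure. We write $z^*M$ and $z^!M$ for the restrictions of $t^*M$ and $t^!M$ to the residue field $\kappa(z)$, and
\[
u_z:z^!M\longto z^*M
\]
for the canonical morphism. The same notation applies to $\ell$-adic complexes. We freely use \emph{continuity} \cite[Sect.~4.3, 14.3]{CD1}: objects, morphisms, and equalities of morphisms over a generic point spread out to a neighbourhood.

\section{Motives of Abelian type to a given depth}\label{S2}

Throughout this section, $\kappa$ is a field in which $\ell$ is invertible. For $N\in DM(\kappa)$, let $H^n(N)$ be the $n$-th cohomology of the geometric stalk of $R(N)$, and put $H(N):=\bigoplus_nH^n(N)$.

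A Galois representation of a finitely generated field is called pure, or mixed, if it extends to a lisse sheaf with that property on a model of finite type over $\BZ$. Any finite diagram in $DM(\kappa)$ descends to a finitely generated subfield. For a Chow motive $P$, the space $H^n(P)$ is then pure of weight $n$ \cite{D}. Hence every $H^n(N)$ is mixed. It has a weight filtration, whose step $W_{n+a}$ is the image of $H^n(N_{\le a})$, for any weight truncation $N_{\le a}\to N$. Maps induced by morphisms of motives are strict for this filtration. Put
\[
\wt(N):=\{a\in\BZ\;,\;\text{weight $n+a$ occurs in $H^n(N)$ for some $n$}\}\;.
\]
This set does not change under field extensions, or under the twists $(r)[2r]$. It changes sign under duality. If $N$ is of weights $\le a$, then $\wt(N)\subset(-\infty,a]$. We are interested in the converse.

\begin{Def}
(a)~Let $CHM^{Ab}(\kappa)$ be the category of Chow motives which, over an algebraic closure $\bar\kappa$, are direct factors of sums of twists of motives of Abelian varieties. Let $DM^{Ab}(\kappa)$ be the thick triangulated sub-category which they generate.

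(b)~Let $d\ge0$. An object $N$ of $DM(\kappa)_{w\le0}$ is \emph{of Abelian type to depth $d$} if it is a direct factor of the middle term of an exact triangle
\[
(\ast)\qquad N''\longto\widetilde N\longto N'\longto N''[1]\;,
\]
where $N'\in DM^{Ab}(\kappa)$ is of weights $\le0$, and $N''\in DM(\kappa)$ is of weights $\le-d-1$. An object of $DM(\kappa)_{w\ge0}$ is of Abelian type to depth $d$ if its dual is.
\end{Def}

The weight structure restricts to $DM^{Ab}(\kappa)$, with heart $CHM^{Ab}(\kappa)$ \cite[Thm.~4.3.2, Prop.~5.2.2]{B1}. Condition~(b) passes to direct factors. It can be checked over $\bar\kappa$: the data descend to a finite extension, and $N$ is a direct factor of the direct image of its base change to that extension.

The following combines results from the literature. It is the only property of Abelian varieties used in Sections~\ref{S2} and \ref{S3}.

\begin{Thm}\label{input}
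Let $P\in CHM^{Ab}(\kappa)$. The kernel of $\End(P)\to\End H(P)$ consists of nilpotent elements. Its image is a semi-simple $F$-algebra of finite dimension.
\end{Thm}

\begin{proof}
The first claim is Kimura's nilpotence theorem \cite[Prop.~7.5]{Ki}, since $P$ is finite dimensional in his sense. By Jannsen's theorem \cite{J}, the second holds if numerical and $\ell$-adic homological equivalence agree on $\End(P)$. This can be checked over $\bar\kappa$, and follows from the corresponding statement for cycles with rational coefficients on Abelian varieties. In characteristic zero, that statement is proved in \cite{Li}. By \cite[Thm.~3.3~(a)]{M}, it holds over every algebraically closed field, for every $\ell$ different from the characteristic, provided that the Hodge conjecture holds for complex Abelian varieties of CM type. The latter is the main theorem of \cite{O}.
\end{proof}

Two consequences will be used repeatedly. First, for any $f:P\to Q$ in $CHM^{Ab}(\kappa)$, there is $g:Q\to P$ with
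\[
H(fgf)=H(f)\;.
\]
To see this, apply the theorem to $P\oplus Q$. Second, every endomorphism of $P$ is algebraic over $F$. Recall that an algebraic element $f$ of any $F$-algebra has a \emph{Fitting idempotent}: this is the idempotent $e\in fF[f]$ for which $f(1-e)$ is nilpotent.

Let $N$ be of weights $\le0$. We call a morphism $q:N\to Q$ to a Chow motive an \emph{envelope} if its fibre is of weights $\le-1$. By orthogonality, this means that every morphism from $N$ to an object of weights $\ge0$ factors through $q$. Hence $q$ remains an envelope when restricted to a direct factor of $N$, or when $Q$ is replaced by a direct factor through which $q$ factors. The kernel of $H^n(q)$ is $W_{n-1}H^n(N)$. The dual notion, for $N$ of weights $\ge0$, is that of a \emph{cover} $p:P\to N$.

\begin{Prop}\label{detect}
Let $N\in DM(\kappa)_{w\le0}$ be of Abelian type to depth $d$.

(a)~There is an envelope $q:N\to Q$ with $Q\in CHM^{Ab}(\kappa)$.

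(b)~If $d\ge1$, it can be chosen such that $H(q)$ is surjective.

(c)~Let $0\le b\le d$. Then $N$ is of weights $\le-b$ if and only if $\wt(N)\subset(-\infty,-b]$.

The dual statements hold for objects of weights $\ge0$.
\end{Prop}

\begin{proof}
(a): Take a triangle $(\ast)$, and an envelope $N'\to Q^0$ in $DM^{Ab}(\kappa)$. The composition $\tilde q:\widetilde N\to Q^0$ is an envelope. Restrict it to $N$.

(b): The cone $C$ of $N'\to Q^0$ lies in $DM^{Ab}(\kappa)_{w\le0}$. Choose an envelope $C\to Q^1$ in that category, and let $\delta:Q^0\to Q^1$ be the composition. Then $\delta\tilde q=0$. We claim that
\[
\ker H(\delta)=\im H(\tilde q)\;.
\]
The image of $H^n(Q^0)$ in $H^n(C)$ is pure of weight $n$, so it injects into $H^n(Q^1)$. Thus $\ker H(\delta)$ is the image of $H(N')$. Since $N''[1]$ is of weights $\le-1$, the map $H^n(\widetilde N)\to H^n(N')$ is surjective on the quotients of weight $n$. This proves the claim.

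Let $e$ be an idempotent of $\widetilde N$ with image $N$. As $\tilde q$ is an envelope, we have $\tilde qe=e_0\tilde q$ for some $e_0\in\End(Q^0)$. Choose $g$ with $H(\delta g\delta)=H(\delta)$, and put
\[
\varepsilon:=e_0(1-g\delta)\in\End(Q^0)\;.
\]
The image of $H(1-g\delta)$ is $\ker H(\delta)$. Therefore
\[
\im H(\varepsilon)=\im H(\tilde qe)\;,\quad\text{and}\quad
\varepsilon^m\tilde q=\tilde qe\quad\text{for all }m\ge1\;.
\]
Let $Q$ be the image of the Fitting idempotent of $\varepsilon$. The second relation, for large $m$, shows that $\tilde q|_N$ factors through $Q$. The first shows that $H(N)\to H(Q)$ is surjective.

(c): Only the ``if'' part needs proof. Suppose that $N$ is of weights $\le-c$, with $0\le c<b$. We show that it is of weights $\le-c-1$. Choose a weight filtration $N'_{\le-c}\to N'\to N'_{\ge1-c}$ in $DM^{Ab}(\kappa)$. The fibre $\widetilde N_1$ of $\widetilde N\to N'_{\ge1-c}$ is an extension of $N'_{\le-c}$ by $N''$. By orthogonality, the inclusion $N\to\widetilde N$ lifts to $\widetilde N_1$, so $N$ is a direct factor of $\widetilde N_1$. Thus $N[c]$ is of Abelian type to depth $d-c\ge1$.

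Take an envelope $N[c]\to Q$ as in (b). Since $0\notin\wt(N[c])$, we have $H(Q)=0$. By Theorem~\ref{input}, $Q=0$. Hence $N[c]$ is of weights $\le-1$.
\end{proof}

\section{The intermediate extension and its realization}\label{S3}

Fix $j:U\hookrightarrow X$ and its complement $i:Z\hookrightarrow X$. By a \emph{Chow extension} of $M_U\in CHM(U)$, we mean an object $M$ of $CHM(X)$ together with an isomorphism $j^*M\cong M_U$. Restriction of Chow motives to an open sub-scheme is full and essentially surjective \cite[Prop.~2.5]{W1}. For $M\in CHM(X)$, the motive $z^*M$ is of weights $\le0$, and $z^!M$ is of weights $\ge0$.

\begin{Def}
(a)~A Chow motive $M$ over $X$ is \emph{of Abelian type to depth $d$ along $Z$} if $z^*M$ and $z^!M$ are of Abelian type to depth $d$, for all $z\in Z$. We say that $M_U\in CHM(U)$ satisfies $(\mathrm{Ab}_d)$ if it has a Chow extension with this property.

(b)~A Chow motive $M$ over $X$ is \emph{tight} if $H(u_z)=0$ for all $z\in Z$.
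\end{Def}

\begin{Thm}\label{ext}
Assume that $M_U$ satisfies $(\mathrm{Ab}_d)$, for some $d\ge0$.

(a)~There is a tight Chow extension $M_0$ of $M_U$, of Abelian type to depth $d$ along $Z$. Every Chow extension of $M_U$ is isomorphic to $M_0\oplus i_*N$, for some $N\in CHM(Z)$. The motive $M_0$ has no non-zero direct factor supported on $Z$.

(b)~Put $K_0:=R(M_0)$. An endomorphism of $K_0$ which is invertible over $U$ is invertible. Let $M$ be any Chow extension of $M_U$, and write $R(M)=K\oplus i_*L$, where $K$ has no non-zero direct factor supported on $Z$. Then $K\cong K_0$.

(c)~Let $\Spec k$ be a generic point of $\BB$. Over $X_k$, we have
\[
\pH^n(K_0)=j_{!*}\,\pH^n\bigl(R(M_U)\bigr)\quad\text{for all }n\;.
\]
Over $X_{\bar k}$, the complex $K_0$ is the direct sum of the $\pH^n(K_0)[-n]$.
\end{Thm}

By (a), the motive $M_0$ is unique up to isomorphism. It agrees with the intermediate extensions of \cite{W1} and \cite{W3} when these are defined, because they have no non-zero direct factor supported on $Z$. We write $j_{!*}M_U:=M_0$.

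The proof rests on the following lemma.

\begin{Lem}\label{ideal}
Let $M\in CHM(X)$ be of Abelian type to depth $0$ along $Z$. Let $I$ be the kernel of $\End(M)\to\End(j^*M)$.

(a)~Every element of $I$ is algebraic over $F$.

(b)~If $M$ is tight, then every element of $I$ is nilpotent.

(c)~If $M$ is not tight, then $I$ contains an idempotent $e$ with $R(e)\ne0$.
\end{Lem}

\begin{proof}
Let $t:T\hookrightarrow X$ be a closed immersion, and $u:t^!M\to t^*M$ the canonical morphism. To any $v:t^*M\to t^!M$, associate the endomorphism
\[
[v]:M\longto t_*t^*M\xrightarrow{\;t_*v\;}t_*t^!M\longto M\;.
\]
By localization and adjunction, the $[v]$ are exactly the endomorphisms vanishing over $X-T$. We have
\[
[v]\circ[v']=[vuv']\quad\text{and}\quad t^*[v]=uv\;.
\]
For $z\in Z$, choose a cover $p:P\to z^!M$ and an envelope $q:z^*M\to Q$, with $P$ and $Q$ in $CHM^{Ab}(\kappa(z))$. Put $u_0:=qu_zp$. Every morphism $z^*M\to z^!M$ is of the form $pv_0q$, with $v_0:Q\to P$. Furthermore,
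\[
H(u_z)=0\quad\Longleftrightarrow\quad H(u_0)=0\;.
\]
Indeed, the image of $H^n(u_z)$ is pure of weight $n$. By strictness, it equals the image of $H^n(u_zp)$, and it injects into $H^n(Q)$.

(a), (b): Let $f\in I$ vanish over an open $V\ne X$ containing $U$. Put $T:=X-V$, write $f=[v]$, and let $z$ be a generic point of $T$. At $z$, write $v=pv_0q$. By Theorem~\ref{input}, there is a non-zero polynomial $\rho$ with $\rho(u_0v_0)=0$. If $M$ is tight, then $\rho$ can be taken to be a power of the variable. At $z$, we get
\[
v\,\rho(uv)=p\,v_0\,\rho(u_0v_0)\,q=0\;.
\]
By continuity, $v\rho(uv)$ vanishes over an open neighbourhood $T'$ of $z$ in $T$. Hence $f\rho(f)=[v\rho(uv)]$ vanishes over the open set $V\cup T'$. Replace $f$ by $f\rho(f)$ and repeat. Since $X$ is Noetherian, we reach $V=X$ after finitely many steps. Both claims follow.

(c): Let $z\in Z$ satisfy $H(u_z)\ne0$, and let $T$ be its closure. Choose $g$ with $H(u_0gu_0)=H(u_0)$, and put $v:=pgq$. For all $m$,
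\[
H\bigl(q(u_zv)^mu_zp\bigr)=H\bigl((u_0g)^mu_0\bigr)=H(u_0)\ne0\;.
\]
So $H(u_zv)$ is not nilpotent. Spread $v$ out to a dense open $T'$ of $T$. Then $[v]$ is an endomorphism of the restriction of $M$ to the open set $(X-T)\cup T'$. By fullness, it extends to an endomorphism $f$ of $M$. We have $f\in I$, and $H(z^*f)=H(u_zv)$. By (a), $f$ has a Fitting idempotent $e\in I$. As $H(z^*f)$ is not nilpotent, $H(z^*e)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
(a): Let $M$ be a Chow extension of Abelian type to depth $d$ along $Z$. Partition $X$ into finitely many connected locally closed sub-schemes on which the cohomology sheaves of $R(M)$ are lisse. The same then holds for any direct factor of $M$. Call the sum of the ranks of all these lisse sheaves the size of that factor. Among the direct factors of $M$ whose complement is supported on $Z$, choose one of minimal size, $M_0$. It is tight by Lemma~\ref{ideal}~(c). By Lemma~\ref{ideal}~(b), it has no non-zero direct factor supported on $Z$.

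Let $M'$ be any Chow extension. By fullness, the identity of $M_U$ extends to morphisms $M_0\to M'\to M_0$. Their composition is unipotent by Lemma~\ref{ideal}~(b). So $M_0$ is a direct factor of $M'$, with complement supported on $Z$.

(b): Let $\phi\in\End(K_0)$ be invertible over $U$, and suppose that its cone is not zero. Let $T\subset Z$ be the closure of the support of the cone, $z$ a generic point of $T$, and $j'$ the immersion of $X-T$. By tightness, the map
\[
H(z^*K_0)\longto H(z^*j'_*j'^*K_0)
\]
is injective. As $\phi$ is bijective on the target, it is injective on the source, hence bijective there. So the cone vanishes at $z$, a contradiction.

In particular, $K_0$ has no non-zero direct factor supported on $Z$. By (a), $R(M)=K_0\oplus i_*R(N)$. Comparing with the given decomposition, we get morphisms $K_0\to K\to K_0$ extending the identity over $U$. Their composition is invertible. Thus $K$ is the sum of $K_0$ and a complex supported on $Z$, and the latter must be zero.

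(c): Over $X_{\bar k}$, the motive $M_0$ is a direct factor of a sum of motives $\pi_*\one_Y(r)[2r]$, with $\pi$ proper and $Y$ smooth over $\bar k$. By the decomposition theorem \cite[Sect.~6.2]{BBD}, $K_0$ becomes a direct sum of shifts of simple perverse sheaves. For such a summand, the map from costalk to stalk at the generic point of its support is a non-zero isomorphism. By tightness, no summand is supported on $Z_{\bar k}$. Hence $\pH^n(K_0)$ has no non-zero sub-object or quotient supported on $Z_k$.
\end{proof}

\begin{Cor}\label{factors}
Condition $(\mathrm{Ab}_d)$ passes to direct factors of $M_U$.
\end{Cor}

\begin{proof}
Extend an idempotent of $M_U$ to $f\in\End(M_0)$. Then $f^2-f$ is nilpotent, so $f$ is algebraic. Its Fitting idempotent extends the given idempotent.
\end{proof}

\section{The criterion over an arbitrary base}\label{S4}

We keep the notation of Theorem~\ref{ext}. We say that a complex $L$ on $Z$ is \emph{of weights $\le a$} if $H^n(z^*L)$ is mixed of weights $\le n+a$, for all $n$ and all $z\in Z$. It is \emph{of weights $\ge b$} if $H^n(z^!L)$ is mixed of weights $\ge n+b$, for all $n$ and $z$. When the residue fields are finitely generated, these are conditions on Frobenius eigenvalues. Over a finite field, they are the conditions of \cite[Sect.~5.1]{BBD}. For other residue fields, the weights on the stalks and costalks of $K_0$ are those defined in Section~\ref{S2}.

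\begin{Thm}\label{main}
Let $M_U\in CHM(U)$ satisfy $(\mathrm{Ab}_d)$, with $d\ge1$. Let $1-d\le\alpha\le0$ and $1\le\beta\le d$.

(a)~The motive $\partial M_U$ is without weights $\alpha,\ldots,0$ if and only if $i^*K_0$ is of weights $\le\alpha-1$.

(b)~It is without weights $1,\ldots,\beta$ if and only if $i^!K_0$ is of weights $\ge\beta$.

(c)~It is without weights $\alpha,\ldots,\beta$ if and only if both conditions hold.
\end{Thm}

\begin{proof}
The localization triangle
\[
i^*M_0\longto\partial M_U\longto i^!M_0[1]\longto i^*M_0[1]
\]
is a weight filtration, with first term of weights $\le0$ and third term of weights $\ge1$. Conversely, let $C_{\le0}\to\partial M_U\to C_{\ge1}$ be any weight filtration. By \cite[Constr.~2.3]{W3}, there is a Chow extension $M$ with $i^*M\cong C_{\le0}$ and $i^!M[1]\cong C_{\ge1}$. By Theorem~\ref{ext}~(a), $i^*M_0$ is a direct factor of $C_{\le0}$, and $i^!M_0[1]$ is a direct factor of $C_{\ge1}$. This proves all three statements with $M_0$ in place of $K_0$.

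Motivic weights can be tested on points \cite[Sect.~2.3]{B2}: a bound at a generic point spreads out by continuity, and one concludes by gluing and Noetherian induction. Thus $i^*M_0$ is of weights $\le\alpha-1$ if and only if all $z^*M_0$ are, for $z\in Z$. Likewise, $i^!M_0$ is of weights $\ge\beta$ if and only if all $z^!M_0$ are. Now apply Proposition~\ref{detect}~(c) with $b=1-\alpha$, and its dual with $b=\beta$.
\end{proof}

When the conditions in (c) hold, \cite[Thm.~3.4--3.6]{W3} apply. In particular, for any proper morphism $a$ with source $X$, the Chow motive $a_*j_{!*}M_U$ is functorial in $a_*j_!M_U$ and in $a_*j_*M_U$.

Over a field, the criterion takes a simpler form. In the next statement, weights of sheaves are understood on a model over a finitely generated subfield.

\begin{Thm}\label{field}
Let $\BB=\Spec k$, for any field $k$ of characteristic different from $\ell$. Let $M_U$ satisfy $(\mathrm{Ab}_d)$, and let $1\le\beta\le d$. The following are equivalent.
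\begin{enumerate}
\item[(1)] $\partial M_U$ is without weights $1-\beta,\ldots,0$.
\item[(2)] $\partial M_U$ is without weights $1,\ldots,\beta$.
\item[(3)] $\partial M_U$ is without weights $1-\beta,\ldots,\beta$.
\item[(4)] For all $n$, the complex $i^*j_{!*}\,\pH^n(R(M_U))$ is of weights $\le n-\beta$.
\item[(5)] For all $n$, the complex $i^!j_{!*}\,\pH^n(R(M_U))$ is of weights $\ge n+\beta$.
\end{enumerate}
\end{Thm}

Complex conjugation will take the place of self-duality. Identify $\Ql$ with $\mathbb{C}$, and let $\iota'$ be the complex conjugate of $\iota$. Write $R'$ and $\wt'$ for the realization and the sets of weights defined by $\iota'$.

\begin{Lem}\label{sym}
Let $X$ be a scheme over a field $k$, and $M\in CHM(X)$. For every point $z$ of $X$,
\[
\wt'(z^*M)=-\wt(z^!M)\;.
\]
\end{Lem}

\begin{proof}
Let $\BD$ denote Verdier duality. The motive $z^*\BD M$ is dual to $z^!M$, up to a twist $(r)[2r]$. So we have to show that $\wt'(z^*M)=\wt(z^*\BD M)$.

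First, let $k$ be finite and $z$ closed. The perverse sheaves $A^n:=\pH^n(R(M))$ and $B^n:=\pH^n(R'(M))$ are pure of weight $n$ \cite[Cor.~5.4.4]{BBD}. For a Chow motive over a finite field, the alternating trace of Frobenius on cohomology is the image under $\iota$ of an element of $F$, namely the trace of its Frobenius endomorphism. Chow motives generate all motives over that field. Hence the trace functions of $R(M)$ and $R'(M)$ are complex conjugate, over every finite extension of $k$.

By a theorem of Gabber \cite[Lemma~1.8.1]{Kz}, the conjugate of the trace function of a pure perverse sheaf $A$ of weight $n$ is the trace function of $(\BD A)(-n)$. Trace functions determine classes in the Grothendieck group \cite[Thm.~1.1.2]{La}. Therefore
\[
\sum_n(-1)^n\bigl[B^n\bigr]=\sum_n(-1)^n\bigl[(\BD A^n)(-n)\bigr]\;.
\]
On both sides, the term of index $n$ is pure of weight $n$. So $B^n$ and $(\BD A^n)(-n)$ have the same simple constituents $S$. The complex $R'(M)$ is a successive extension of the $S[-n]$, and $\BD R(M)$ is a successive extension of the corresponding $S[-n](n)[2n]$. These extensions split over $\bar k$ \cite[Thm.~5.3.8, 5.4.5]{BBD}. Thus in each degree, the Frobenius eigenvalues on the stalks are those of the pieces. Since $(n)[2n]$ does not affect $\wt$, the claim follows.

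In general, we may assume $k$ to be algebraically closed. Then $M$ is cut out by an idempotent from a sum of motives $\pi_*\one_Y(r)[2r]$, with $\pi$ proper and $Y$ smooth. Spread these data out over a regular finitely generated $\BZ[1/\ell]$-algebra in $k$, keeping $\pi$ proper and $Y$ smooth. We get a motive $\mathcal M$ over a model $\mathcal X$. Its restrictions to the fibres are Chow motives, and its relative dual $\mathcal M^\vee$ commutes with base change, because both assertions hold for $\pi_*\one_Y$. Let $y$ be the image of $z$ in $\mathcal X$. The two sets to be compared are $\wt'(y^*\mathcal M)$ and $\wt(y^*\mathcal M^\vee)$. They do not change when $y$ is replaced by a sufficiently general closed point of its closure. That point lies in a fibre over a finite field, where the first case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{field}]
By Theorem~\ref{ext}~(c), the spectral sequences computing the stalks and costalks of $K_0$ from those of its perverse cohomology degenerate. So Theorem~\ref{main} gives (1)~$\Leftrightarrow$~(4) and (2)~$\Leftrightarrow$~(5). It also shows that (3) is the conjunction of (1) and (2).

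Assume (1). By the proof of Theorem~\ref{main}, the motive $z^*M_0$ is of weights $\le-\beta$ for all $z\in Z$. Hence $\wt'(z^*M_0)\subset(-\infty,-\beta]$. Lemma~\ref{sym} gives $\wt(z^!M_0)\subset[\beta,\infty)$, and Theorem~\ref{main}~(b) gives (2). For the converse, argue in the same way, using Lemma~\ref{sym} with $\iota$ and $\iota'$ exchanged.
\end{proof}

In mixed characteristic, the description of $K_0$ in Theorem~\ref{ext}~(b) uses a Chow extension. The next result gives criteria which involve only $R(M_U)$. Let us say that a complex $L$ on $X$ is \emph{of type $(\alpha,\beta)$} if $i^*L$ is of weights $\le\alpha-1$ and $i^!L$ is of weights $\ge\beta$.

\begin{Thm}\label{arith}
Let $\BB=\Spec\BZ[1/\ell]$, and let $M_U$, $\alpha$ and $\beta$ be as in Theorem~\ref{main}. Put
\[
E^n:=\bigl(j_{!*}\,\pH^n(R(M_U))\bigr)[-n]\;.
\]

(a)~If all $E^n$ are of type $(\alpha,\beta)$, then $\partial M_U$ is without weights $\alpha,\ldots,\beta$.

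(b)~Assume that $Z_\BQ$ is empty, or that the restriction of $R(M_U)$ to $U_\BQ$ lives in a single perverse degree. Then $\partial M_U$ is without weights $\alpha,\ldots,\beta$ if and only if $R(M_U)$ extends to some complex of type $(\alpha,\beta)$ on $X$.

(c)~Assume that $R(M_U)$ lives in the single perverse degree $s$, that $i^*E^s$ is of weights $\le0$, and that $i^!E^s$ is of weights $\ge0$. Then the converse of (a) holds.
\end{Thm}

Over $\BZ[1/\ell]$, there are non-zero morphisms from $\ell$-adic complexes of low weights to complexes of high weights. We shall use orthogonality only along the fibres of positive characteristic, in the following form.

\begin{Lem}\label{vertical}
Let $m\ge1$ and $V:=U\cup X[1/m]$. Let $L$ and $L'$ be complexes on $X$. Assume that $i^*L$ is of weights $\le a$ and $i^!L'$ is of weights $\ge a+1$, for some $a$. Then every morphism $L|_V\to L'|_V$ extends to $X$.
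\end{Lem}

\begin{proof}
Let $t$ be the immersion of $T:=X-V\subset Z$. The obstruction lies in $\Hom(t^*L,t^!L'[1])$. The reduced scheme $T$ is a finite disjoint union of schemes of finite type over finite fields. The source is of weights $\le a$, and the target is of weights $\ge a+2$. So the group is zero \cite[Prop.~5.1.15]{BBD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arith}]
Since $M_0$ is a Chow motive, $i^*K_0$ is of weights $\le0$ and $i^!K_0$ is of weights $\ge0$. By Theorem~\ref{ext}~(c), the largest sub-object and the largest quotient of $\pH^n(K_0)$ supported on $Z$ vanish over $\BQ$. Hence they vanish over $\BZ[1/m]$, for a suitable $m$. With $V$ as in Lemma~\ref{vertical}, we thus have $\pH^n(K_0)[-n]\cong E^n$ over $V$, for all $n$. We are free to replace $m$ by a multiple.

Suppose that $L$ is of type $(\alpha,\beta)$, and that $L|_V\cong K_0|_V$. By Lemma~\ref{vertical}, with $a=0$ and $a=-1$, this isomorphism and its inverse extend to morphisms
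\[
K_0\longto L\longto K_0\;.
\]
Their composition is invertible by Theorem~\ref{ext}~(b). So $K_0$ is a direct factor of $L$, and is of type $(\alpha,\beta)$. By Theorem~\ref{main}, $\partial M_U$ is without weights $\alpha,\ldots,\beta$. For (a) and for the ``if'' part of (b), it is therefore enough to find such an $L$.

(a): We construct, by induction on $n$, an extension $L_n$ of ${}^p\tau_{\le n}K_0|_V$ to $X$ which is of type $(\alpha,\beta)$. For $n\ll0$, take $L_n=0$. Given $L_{n-1}$, the connecting morphism $E^n|_V\to L_{n-1}[1]|_V$ extends to $X$, by Lemma~\ref{vertical}. Let $L_n$ be the fibre of such an extension. It is an extension of $E^n$ by $L_{n-1}$, hence of type $(\alpha,\beta)$. Take $L:=L_n$ for $n\gg0$.

(b): For the ``only if'' part, take $K_0$. Conversely, let $L$ be an extension of $R(M_U)$ of type $(\alpha,\beta)$. If $Z_\BQ$ is empty, we can arrange that $V=U$, and we are done. Otherwise, $K_0$ is the shift of an intermediate extension over $X_\BQ$. We show that the same holds for $L$.

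Suppose that it holds over an open $V'\ne X_\BQ$ of $X_\BQ$ containing $U_\BQ$. Then $L$ and $K_0$ agree over $V'$. Let $j'$ be the immersion of $V'$, and $z$ a generic point of its complement. For both $K=K_0$ and $K=L$, the sequence
\[
0\longto H^n(z^*K)\longto H^n(z^*j'_*j'^*K_0)\longto H^{n+1}(z^!K)\longto0
\]
is exact. For $K_0$ this follows from tightness, and for $L$ from the bounds on its weights. In both cases, the first term has weights $\le n$, and the last has weights $\ge n+1$. So the stalks and costalks of $L$ and $K_0$ at $z$ have the same dimensions in every degree. Hence $L$ satisfies the strict support and cosupport conditions at $z$. By constructibility, it satisfies them on a neighbourhood of $z$ in $X_\BQ-V'$. Our claim follows by Noetherian induction.

After enlarging $m$, both $L$ and $K_0$ are shifts of the intermediate extension of the same perverse sheaf over $X[1/m]$. The resulting isomorphism glues with the identity over $U$, and gives $L|_V\cong K_0|_V$.

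(c): If the weights are absent, then $K_0$ is of type $(\alpha,\beta)$. By Lemma~\ref{vertical}, the identification over $V$ extends to morphisms $E^s\to K_0\to E^s$. Their composition is the identity, since $j_{!*}$ is fully faithful on perverse sheaves. So $E^s$ is a direct factor of $K_0$.
\end{proof}

It remains to compare our hypothesis with that of \cite{W3}.

\begin{Prop}\label{compare}
Assume that $\partial M_U$ is of Abelian type in the sense of \cite[Def.~4.1]{W3}, and let $\Phi$ be an adapted stratification. Then $M_U$ satisfies $(\mathrm{Ab}_d)$ for every $d$. Moreover, the conditions of Theorem~\ref{main} need only be tested at the generic points of the strata.
\end{Prop}

\begin{proof}
The category of $\Phi$-constructible motives of Abelian type is closed under direct factors and duality, and it inherits the weight structure \cite[Def.~3.5, Thm.~3.6]{W2}. By the first paragraph of the proof of Theorem~\ref{main}, it contains $i^*M_0$ and $i^!M_0$.

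Let $i_\varphi:Z_\varphi\hookrightarrow Z$ be a stratum. Consider the proper smooth morphisms $\pi'$ to $Z_\varphi$ whose geometric generic fibres are disjoint unions of Abelian varieties. All their geometric fibres are then of this form \cite[Sect.~1.4, Prop.~2]{BLR}. Let $\mathcal S$ be the thick sub-category generated by the twists of the $\pi'_*\one$. By its definition, base change and localization, the above category is mapped to $\mathcal S$ by $i_\varphi^!$. By duality, the same holds for $i_\varphi^*$.

Let $N\in\mathcal S$ and $z\in Z_\varphi$. Then $z^*N$ lies in $DM^{Ab}(\kappa(z))$, and by absolute purity, $z^!N$ is a twist of it by some $(r)[2r]$. This proves the first claim. A weight filtration of $N$ in $\mathcal S$ restricts to a weight filtration at every point, and its terms have lisse cohomology sheaves. So $\wt(z^*N)$ is locally constant on $Z_\varphi$. This proves the second.
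\end{proof}

Together with Theorems~\ref{ext}~(c) and \ref{main}, this gives back \cite[Thm.~4.4]{W3} under our conventions. Theorem~\ref{field} shows that the assumptions on self-duality and on the perverse degree can be deleted from \cite[Thm.~4.8]{W3}, provided the condition on stalks is imposed in each degree.

\begin{Rem}\label{limits}
(a)~Let $P$ be a Chow motive over a field, with $H(P)=0$. Take $X=\mathbb A^1$, $Z=\{0\}$, and let $M_U$ be constant with value $P$. Then $R(M_U)=0$, while $\partial M_U=P\oplus P(-1)[-1]$ avoids weight $0$ only if $P=0$. So Theorem~\ref{field} without any hypothesis like $(\mathrm{Ab}_d)$ would contain this case of the conservativity conjecture.

(b)~We do not know whether the bounds on $E^s$ in Theorem~\ref{arith}~(c) always hold. If $X$ is the spectrum of a ring of integers with $\ell$ inverted, they are consequences of the weight-monodromy conjecture for $M_U$.
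\end{Rem}

\section{Rigidification in the presence of weights $0$ and $1$}\label{S5}

According to \cite[Thm.~2.2]{W3}, the functor $j^*$ is fully faithful on the Chow motives $M$ for which $i^*M$ is of weights $\le-1$ and $i^!M$ is of weights $\ge1$. The following category contains all of these.

\begin{Def}
Let $s\in\BZ$. Denote by $CHM(X)_{(s)}$ the full sub-category of Chow motives $M$ such that each $z\in Z$ satisfies one of the following conditions.
\begin{enumerate}
\item[(1)] $z^*M$ is of weights $\le-1$, and $z^!M$ is of weights $\ge1$.
\item[(2)] The field $\kappa(z)$ is finite, and $z^*M$ and $z^!M$ are of Abelian type to depth $1$. Moreover, $H^n(z^*M)=0$ for $n\ge s$, and $H^n(z^!M)=0$ for $n\le s$.
\end{enumerate}
\end{Def}

\begin{Thm}\label{rigid}
(a)~The functor $j^*:CHM(X)_{(s)}\to CHM(U)$ is fully faithful. Hence the intermediate extension is a fully faithful functor on its essential image.

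(b)~Let $\BB$ be the spectrum of a finite field. Assume that $M_U$ satisfies $(\mathrm{Ab}_1)$, and that $R(M_U)$ lives in perverse degree $s$. Assume also that $H^n(z^*K_0)$ is of weights $\le n-1$, for all $n$ and all \emph{non-closed} points $z$ of $Z$. Then $M_U$ lies in the essential image. In particular, no condition on weights is needed if $Z$ is finite.
\end{Thm}

\begin{proof}
(a): We know that $j^*$ is full. Let $M,M'\in CHM(X)_{(s)}$. We claim that
\[
\Hom(z^*M,z^!M')=0\quad\text{for all }z\in Z\;.
\]
If one of the two motives satisfies (1) at $z$, this is orthogonality. Otherwise, both satisfy (2). By Proposition~\ref{detect}~(b) and its dual, every morphism $z^*M\to z^!M'$ factors through a morphism $Q\to P$ in $CHM^{Ab}(\kappa(z))$, where $H(Q)$ lives in degrees $<s$ and $H(P)$ in degrees $>s$.

We now use Frobenius, as in \cite{S}. By Theorem~\ref{input}, the Frobenius endomorphism of $Q$ is annihilated by a rational polynomial whose roots are Weil numbers of weights $<s$. The same holds for $P$, with weights $>s$. These polynomials are coprime, and Frobenius commutes with all morphisms of Chow motives. So $\Hom(Q,P)=0$, which proves the claim.

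Let $f:M\to M'$ vanish over an open $V\ne X$ containing $U$, with complement $t:T\hookrightarrow X$. As in Lemma~\ref{ideal}, $f$ is induced by a morphism $t^*M\to t^!M'$. By the claim and continuity, the latter vanishes near any generic point of $T$. So $f$ vanishes over a strictly larger open set. By Noetherian induction, $j^*f=0$ implies $f=0$.

(b): By Theorem~\ref{ext}~(c), $K_0[s]$ is an intermediate extension. So $M_0$ satisfies (2) at the closed points of $Z$. At the other points, $z^*M_0$ is of weights $\le-1$, by Proposition~\ref{detect}~(c). Lemma~\ref{sym} then gives $\wt(z^!M_0)\subset[1,\infty)$. The dual of Proposition~\ref{detect}~(c) shows that (1) holds.
\end{proof}

\section{Examples: degenerate fibres and bad reduction}\label{S6}

We first make condition $(\mathrm{Ab}_d)$ explicit. For a proper scheme $a:E\to\Spec\kappa$, write $h(E):=a_*\one_E$.

\begin{Ex}\label{fibres}
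Let $\BB$ be regular. Let $\pi:Y\to X$ be proper, where $Y$ is regular, connected and quasi-projective over $\BB$. Put $M:=\pi_*\one_Y$. By base change, $z^*M=h(Y_z)$. By absolute purity, $z^!M$ is its dual, up to a twist $(r)[2r]$. Thanks to Corollary~\ref{factors}, every direct factor of $j^*M$ satisfies $(\mathrm{Ab}_d)$ as soon as $h(E)$ is of Abelian type to depth $d$, for every reduced geometric fibre $E$ of $\pi$ over $Z$. Here are two sufficient conditions.

(a)~Suppose that there is a surjection $W\to E$, where $W$ is smooth and projective, and $h(W)$ is of Abelian type. Then $h(E)$ is of Abelian type to depth $0$. Indeed, morphisms from $h(E)$ to twists of $h(W')$, for $W'$ smooth and projective, are given by Chow groups of $E\times W'$. Those of $W\times W'$ surject onto them. So $h(E)\to h(W)$ is an envelope. Nothing is required of the singular locus of $E$.

(b)~Suppose that the components of $E$ and all their intersections are smooth and projective. Let $E^{(r)}$ be the disjoint union of the intersections of $r+1$ distinct components. By Mayer--Vietoris, $h(E)$ is a successive extension of the $h(E^{(r)})[-r]$. The terms with $r>d$ form the first term of a triangle $(\ast)$. So $h(E)$ is of Abelian type to depth $d$ if $h(E^{(0)}),\ldots,h(E^{(d)})$ are of Abelian type. For weights $0$ and $1$, the triple and higher intersections may thus be arbitrary.
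\end{Ex}

Our second example concerns bad reduction. Let $X$ be connected and regular of dimension one, let $U$ be dense, and assume that the residue fields of $Z$ are finite. Fix $n\in\BZ$. Consider the direct factors $M_U$ of the motives $\pi_*\one_A(r)[2r]$, for Abelian schemes $\pi:A\to U$, whose realization is a lisse sheaf $\mathcal V$ placed in degree $n$. Let $\mathcal A^n(U)$ be the full sub-category of $CHM(U)$ which they form.

For $z\in Z$, let $\mathcal V_z^{un}$ be the largest subspace of the generic stalk of $\mathcal V$ on which the inertia group $I_z$ acts unipotently. It carries a nilpotent monodromy operator.

\begin{Thm}\label{dedekind}
(a)~The intermediate extension is a fully faithful functor
\[
j_{!*}:\mathcal A^n(U)\longto CHM(X)\;.
\]

(b)~Let $M_U\in\mathcal A^n(U)$ and $\beta\ge1$. Then $\partial M_U$ is without weights $1-\beta,\ldots,\beta$ if and only if, for all $z\in Z$, every Jordan block of the monodromy on $\mathcal V_z^{un}$ has size at least $\beta+1$.
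\end{Thm}

\begin{proof}
We first show that $z^*j_*M_U$ lies in $DM^{Ab}(\kappa(z))$, for $z\in Z$. This motive depends only on the generic fibre of $M_U$, so we may shrink $X$ around $Z$. Over a finite extension of the function field, $A$ is dominated by a power $C^g$ of a smooth projective curve. We may assume that $C$ has a strictly semi-stable model over the normalization of $X$ in that extension. The generic fibre of $M_U$ is then a direct factor of a twist of $h(C^g)$.

The $g$-fold fibre power of the model is log regular. A regular projective subdivision of its fan gives a regular model $Y$ of $C^g$, projective over $X$ \cite[Sect.~10]{Kt}. The geometric fibre of $Y$ over $z$ is stratified by torsors under split tori over products of smooth curves. By localization, its motive is of Abelian type. By Example~\ref{fibres}, with $X$ as the base, the stalk and the costalk at $z$ of the direct image of $\one_Y$ are of Abelian type. Hence so is the cone of $u_z$, of which a twist of $z^*j_*M_U$ is a direct factor.

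Since $Z$ is finite, we may choose a weight filtration of $\partial M_U$ whose terms are of Abelian type. By \cite[Constr.~2.3]{W3}, $M_U$ satisfies $(\mathrm{Ab}_d)$ for all $d$.

The cohomology of $z^*j_*M_U$ consists of $\mathcal V^{I_z}$ in degree $n$, and $\mathcal V_{I_z}(-1)$ in degree $n+1$. The weight-monodromy conjecture holds for $H^1$ of an Abelian variety \cite[Exp.~IX]{SGA7}. It passes to tensor powers, twists and direct factors, so it holds for $\mathcal V$. A Jordan block of size $b$ in $\mathcal V_z^{un}$ therefore contributes weight $n+1-b$ to $\mathcal V^{I_z}$, and weight $n+1+b$ to $\mathcal V_{I_z}(-1)$.

By tightness, $H^m(z^*M_0)$ is the part of weights $\le m$ in $H^m(z^*j_*M_U)$, and $H^{m+1}(z^!M_0)$ is the quotient by that part. So $H(z^*M_0)$ equals $\mathcal V^{I_z}$, in degree $n$, and $H(z^!M_0)$ equals $\mathcal V_{I_z}(-1)$, in degree $n+2$. Thus $M_0\in CHM(X)_{(n+1)}$, and (a) follows from Theorem~\ref{rigid}.

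Finally, $\wt(z^*M_0)$ consists of the integers $1-b$, and $\wt(z^!M_0)$ of the integers $b-1$, where $b$ runs through the sizes of the blocks. So (b) follows from Theorem~\ref{main}.
\end{proof}

For instance, let $M_U$ be the $k$-th symmetric power of the first cohomology motive of an elliptic curve over $\BQ$, with $k\ge1$. Let $Z$ consist of primes of multiplicative reduction. At each of them, there is a single block, of size $k+1$. So the boundary avoids weights $1-k,\ldots,k$, and no larger interval. This is the interval found at the cusps of modular curves in \cite[Sect.~5]{W3}.

\end{document}
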